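\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\An}{\mathcal{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CO}{CO}
\DeclareMathOperator{\CSO}{CSO}

\title{Group gradings on finite simple Lie conformal superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B70, 17B69, 17B65}
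\keywords{Lie conformal superalgebra, grading, classification}

\begin{document}
\begin{abstract}
We classify up to isomorphism the gradings by abelian groups on the complex simple Lie conformal superalgebras $W_N$, $S_{N,a}$, $\widetilde S_N$, $K_N$, $K_4'$ and $CK_6$. The operator $\partial$ is allowed to have a nontrivial degree. We also list the fine gradings, with their universal groups and Weyl groups. For the remaining finite simple Lie conformal superalgebras, the current algebras $\Cur\fs$, we reduce the problem to the finite-dimensional Lie superalgebra $\fs$.
\end{abstract}
\maketitle

\section{Introduction}
The systematic study of gradings on Lie algebras goes back to Patera and Zassenhaus \cite{PZ}, and the results for finite-dimensional simple Lie algebras are collected in \cite{EK}. For classical simple Lie superalgebras, the infinite series were treated in \cite{H}, and the exceptional cases in \cite{DEM,AKY}.

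Here we take up the same question for Lie conformal superalgebras, which encode the singular part of operator product expansions. According to Fattori and Kac \cite{FK}, the simple ones that are finitely generated over $\C[\partial]$ are
\[
W_N\ (N\ge0),\quad S_{N,a}\ (N\ge2,\ a\in\C),\quad \widetilde S_N\ (N\ge2\text{ even}),\quad K_N\ (N\ne4),\quad K_4',\quad CK_6,
\]
together with the current algebras $\Cur\fs$, where $\fs$ is a finite-dimensional simple Lie superalgebra. They give rise to the Virasoro, Neveu--Schwarz and extended superconformal algebras.

The closest earlier results concern automorphisms. Kac, Lau and Pianzola \cite{KLP} determined them for current algebras of simple Lie algebras and for the $N=2$ and $N=4$ algebras, and Chang and Pianzola \cite{CP} for $K_1$, $K_2$ and $K_3$. In those cases one can deduce the gradings whose components are $\C[\partial]$-submodules. As far as we know, no classification of gradings is available for the whole list.

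We obtain such a classification for every abelian group $G$ and every algebra of the list other than the current algebras (Theorems \ref{thm:W}, \ref{thm:K} and \ref{thm:S2}). We let $\partial$ be homogeneous of an arbitrary degree $\delta\in G$, so that the grading by conformal weight is included. This also brings out gradings of a different kind: for $a\ne0$, the algebra $S_{2,a}$ has a fine grading by the finite group $\Z_4\times\Z_2$, in which $\delta$ has order $2$. For $\Cur\fs$ our result is a reduction to $\fs$ (Theorem \ref{thm:cur}).

The method is the usual duality between gradings and diagonalizable groups of automorphisms \cite{EK}, applied to automorphisms that rescale $\partial$. We identify these with the automorphisms of the annihilation superalgebra that normalize one derivation, by the reconstruction idea of \cite{BDK}. A theorem of Cantarini and Kac \cite{CK} then allows us to find a Levi factor of the group.

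Section \ref{sec:prelim} contains the definitions and this reduction. Section \ref{sec:W} deals with the series $W$, $S$ and $\widetilde S$, except for $W_1$ and $S_{2,a}$. Section \ref{sec:K} covers $K_N$, $K_4'$, $CK_6$ and $S_{2,0}$, Section \ref{sec:S2} covers $S_{2,a}$ with $a\neq0$, and Section \ref{sec:cur} covers the current algebras. Tables \ref{tab:all} and \ref{tab:fine} summarize the answers.

\section{Preliminaries}\label{sec:prelim}
The ground field is $\C$. Grading groups are abelian and written multiplicatively, with identity element $e$. All automorphisms are even. A \emph{quasitorus} is a diagonalizable algebraic group.

\subsection{Lie conformal superalgebras}
A Lie conformal superalgebra is a $\Z_2$-graded $\C[\partial]$-module $R$ with bilinear products $a_{(n)}b$, $n\ge0$, which vanish for large $n$. The operator $\partial$ is a derivation of each product, $(\partial a)_{(n)}b=-n\,a_{(n-1)}b$, and the conformal skew-symmetry and Jacobi identities hold (see \cite{FK}). Every algebra $R$ considered below is free of finite rank, and we write $R=\C[\partial]\otimes\fr$.

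We have $W_0\cong K_0$ and $W_1\cong K_2$, so we omit $K_0$ and $W_1$ from now on. The algebra $K_4$ is not simple, and $K_4'$ is its derived subalgebra.

\subsection{Gradings}
\begin{definition}
A \emph{$G$-grading} on $R$ is a decomposition $R=\bigoplus_{g\in G}R_g$ into $\Z_2$-graded subspaces such that, for some $\delta\in G$,
\[
\partial R_g\subseteq R_{\delta g},\qquad (R_g)_{(n)}R_h\subseteq R_{gh\delta^{-n}}\qquad(g,h\in G,\ n\ge0).
\]
Two $G$-gradings are \emph{isomorphic} if an automorphism of $R$ maps each component of the first onto the component of the second with the same degree.
\end{definition}

The element $\delta$ is determined by the grading and is an isomorphism invariant. The components are $\C[\partial]$-submodules exactly when $\delta=e$. Since $R$ is finitely generated over $\C[\partial]$, the support of a grading generates a finitely generated group. We may therefore assume in all proofs that $G$ is finitely generated, so that its character group $\widehat G$ is a quasitorus.

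Two gradings, possibly by different groups, are \emph{equivalent} if an automorphism of $R$ maps the nonzero components of one onto those of the other. A grading is \emph{fine} if it has no proper refinement.

\begin{definition}
A \emph{twisted automorphism} of $R$ is an even linear bijection $\varphi$ such that, for some $c=c(\varphi)\in\C^\times$,
\[
\varphi\partial=c\,\partial\varphi,\qquad \varphi(a_{(n)}b)=c^{-n}\varphi(a)_{(n)}\varphi(b).
\]
These maps form a group $\A(R)$, and $\Aut(R)$ is the kernel of the character $c$.
\end{definition}

We will see that $\A(R)$ is an algebraic group acting rationally on $R$. Given a $G$-grading, let $\chi\in\widehat G$ act on $R_g$ as the scalar $\chi(g)$. This defines a homomorphism of algebraic groups $\eta\colon\widehat G\to\A(R)$ with $c(\eta(\chi))=\chi(\delta)$. Conversely, the weight decomposition of such a homomorphism is a $G$-grading. Isomorphism of gradings corresponds to conjugacy under $\Aut(R)$.

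For a grading $\Gamma$, let $\Diag(\Gamma)$ be the quasitorus of twisted automorphisms that are scalar on each component. Its weight spaces are the components of $\Gamma$, and it grows when $\Gamma$ is refined. So, as in \cite[Chapter 1]{EK}, the equivalence classes of fine gradings correspond to the $\Aut(R)$-conjugacy classes of maximal quasitori in $\A(R)$.

The \emph{universal group} of $\Gamma$ is the character group of $\Diag(\Gamma)$. The \emph{Weyl group} consists of the automorphisms $w$ of the universal group such that relabelling the components by $w$ gives a grading isomorphic to $\Gamma$.

\subsection{Annihilation superalgebras}
The completed annihilation superalgebra of $R$ is $\An(R)=\fr[[t]]$. Put $a_n=at^n$ for $a\in\fr$, and extend this notation to all $a\in R$ by $(\partial a)_n=-n\,a_{n-1}$. The bracket is given by either of the equivalent formulas
\begin{equation}\label{eq:modes}
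\begin{aligned}
{}[a_m,b_n]&=\sum_j\binom mj(a_{(j)}b)_{m+n-j},\\
(a_{(j)}b)_n&=\sum_i(-1)^i\binom ji[a_{j-i},b_{n+i}].
\end{aligned}
\end{equation}
The operator $D=d/dt$ is a derivation of $\An(R)$, and $Da_n=n\,a_{n-1}$ for all $a\in R$.

Let $W(1,N)$ be the Lie superalgebra of formal vector fields in an even variable $t$ and odd variables $\xi_1,\dots,\xi_N$. We write $S(1,N)$ for the derived algebra of the divergence-free fields, $K(1,N)$ for the contact fields, and $E(1,6)$ for the exceptional subalgebra of $K(1,6)$. Set
\[
E=\sum_i\xi_i\,\partial/\partial\xi_i,\qquad Y=\xi_1\cdots\xi_N\,\partial_t .
\]
The pairs $(\g,D)$, where $\g=\An(R)$, were identified in \cite{FK} and are listed in Table \ref{tab:pairs}. There $\alpha=0$ if and only if $a=0$. The algebras $S_{N,a}$ and $\widetilde S_N$ are subalgebras of $W_N$, defined by multiplying the volume form by $e^{at}$ and by $1+\xi_1\cdots\xi_N$, respectively. The entries of the table result from the substitutions $\xi_i\mapsto e^{\alpha t}\xi_i$ and $t\mapsto t(1+\xi_1\cdots\xi_N)$, which make the volume form standard.

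\begin{table}[ht]
\begin{tabular}{|l|c|c|c|c|}
\hline
$R$ & $\g$ & $D$ & $\deg t$ & $H$\\ \hline
$W_N$, $N\ne1$ & $W(1,N)$ & $\partial_t$ & $1$ & $\C^\times\times\GL_N$\\
$S_{N,a}$, $N\ge3$ & $S(1,N)$ & $\partial_t+\alpha E$ & $1$ & $\C^\times\times\GL_N$\\
$\widetilde S_N$, $N\ge4$ & $S(1,N)$ & $\partial_t+Y$ & $1$ & $\C^\times\times\GL_N$\\
$S_{2,a}$ & $S(1,2)$ & $\partial_t+\alpha E$ & $2$ & $\CSO_4$\\
$\widetilde S_2$ & $S(1,2)$ & $\partial_t+Y$ & $2$ & $\CSO_4$\\
$K_N$, $N\ge1$ & $K(1,N)$ & $\partial_t$ & $2$ & $\CO_N$\\
$CK_6$ & $E(1,6)$ & $\partial_t$ & $2$ & $\CSO_6$\\ \hline
\end{tabular}
\vspace{5pt}
\caption{Annihilation superalgebras}\label{tab:pairs}
\end{table}

Give each $\xi_i$ degree $1$, and give $t$ the degree shown in the table. Then $\g=\prod_j\g_j$ is filtered by the open subspaces $\g^{(j)}=\prod_{k\ge j}\g_k$. The last column of the table has the following meaning.
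\begin{itemize}
\item If $\deg t=1$, then $H$ is the group of linear changes of variables. The pair $(c,f)$ acts by $t\mapsto c^{-1}t$ and by $f$ on $\Xi=\operatorname{span}\{\xi_i\}$.
\item If $\deg t=2$, then $V=\g_{-1}$ has a nondegenerate symmetric form $B$, defined by $[u,v]=B(u,v)\partial_t$. Here $\CO(V)$ is the group of similitudes, with multiplier $c$. For $\dim V=2r$, the subgroup $\CSO(V)$ is defined by $\det h=c(h)^r$.
\end{itemize}
In both cases $h\in H$ sends $\partial_t$ to $c(h)\partial_t$.

\begin{theorem}[\cite{CK}; see also \cite{K}]\label{thm:CK}
Let $\g$ be as in Table \ref{tab:pairs}.
\begin{enumerate}
\item Every continuous automorphism of $\g$ preserves the filtration. The group of these automorphisms is $U\rtimes H$, where $U$ is the subgroup acting trivially on the associated graded superalgebra.
\item For $N\ge3$, we have $\Der S(1,N)=S(1,N)\oplus\C E\oplus\C Y$.
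\item $\Der S(1,2)=S(1,2)\rtimes\mathfrak{sl}_2$. This copy of $\mathfrak{sl}_2$ has degree $0$, contains $E$ and $Y$, and acts on $V$ as one of the two simple ideals of $\mathfrak{so}(V)$.
\end{enumerate}
\end{theorem}

\subsection{Some preliminary results}
\begin{lemma}\label{l:reconstruct}
The formula $\psi(a_n)=c(\varphi)^{-n}\varphi(a)_n$ defines an isomorphism $\varphi\mapsto\psi$ from $\A(R)$ onto the group of continuous automorphisms $\psi$ of $\An(R)$ such that $\psi D\psi^{-1}\in\C^\times D$. Under this isomorphism, $\psi D\psi^{-1}=c(\varphi)D$.
\end{lemma}
\begin{proof}
The first formula in \eqref{eq:modes} shows that $\psi$ is an automorphism, and the relation with $D$ is immediate.

Next we claim that $a\mapsto(a_n)_{n\ge0}$ is a bijection from $R$ onto the set of sequences $(x_n)$ in $\An(R)$ with $Dx_n=nx_{n-1}$ and $x_n\to0$. Let $y_n\in\fr$ be the constant term of $x_n$. Integration gives $x_n=\sum_k\binom nk y_kt^{n-k}$. The condition $x_n\to0$ forces $y_n=0$ for large $n$. Hence the sequence comes from the element $a=\sum_k(-\partial)^ky_k/k!$, and from no other.

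Now suppose that $\psi D\psi^{-1}=cD$. For $a\in R$, the sequence $c^n\psi(a_n)$ satisfies both conditions of the claim, so it equals $\varphi(a)_n$ for a unique $\varphi(a)\in R$. The identity $(\partial a)_n=-na_{n-1}$ gives $\varphi\partial=c\,\partial\varphi$. The second formula in \eqref{eq:modes} gives the condition on products. The two constructions are mutually inverse.
\end{proof}

\begin{lemma}\label{l:K4}
Restriction is an isomorphism $\A(K_4)\to\A(K_4')$.
\end{lemma}
\begin{proof}
Restriction is defined because $K_4'$ is the derived subalgebra. It is injective because $\partial K_4\subseteq K_4'$ and $K_4$ is torsion-free. The inclusion induces a surjection $\An(K_4')\to\An(K_4)=K(1,4)$ whose kernel is the one-dimensional centre \cite{FK}. So a twisted automorphism of $K_4'$ induces an automorphism of $\An(K_4)$ that normalizes $\C D$. By Lemma \ref{l:reconstruct}, this gives the required extension to $K_4$.
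\end{proof}

Thus $K_4'$ may be replaced by $K_4$. In the rest of this section $R$ is one of the algebras in Table \ref{tab:pairs}, and we view $\A(R)$ as a subgroup of $U\rtimes H$.

\begin{lemma}\label{l:algebraic}
The group $\A(R)$ is a linear algebraic group acting rationally on $R$ and on each $\g/\g^{(j)}$. Its subgroup $\A(R)\cap U$ is unipotent.
\end{lemma}
\begin{proof}
Let $j(n)$ be the largest $j\le n$ with $\fr t^n\subseteq\g^{(j)}$, so that $j(n)\to\infty$. Put
\[
R^0=\{a\in R\mid a_n\in\g^{(j(n))}\text{ for all }n\}.
\]
This subspace contains $\fr$, and it is $\A(R)$-invariant by Theorem \ref{thm:CK}(1). There is $n_0$ such that $\g^{(j(n))}\subseteq t\,\fr[[t]]$ for all $n>n_0$. If $a=\sum_k(-\partial)^ky_k/k!$ lies in $R^0$, then $y_k=0$ for $k>n_0$. Hence $R^0$ is finite-dimensional.

A twisted automorphism $\varphi$ is determined by $(\varphi|_{R^0},c(\varphi))\in\GL(R^0)\times\C^\times$. Conversely, any such pair $(f,c)$ defines a surjective map $\partial^ky\mapsto c^k\partial^kf(y)$, $y\in\fr$, provided that this map agrees with $f$ on $R^0$. It is then bijective, because $R$ is free of finite rank. Agreement with $f$, evenness and compatibility with the products are polynomial conditions on $(f,c)$. So $\A(R)$ is a closed subgroup of $\GL(R^0)\times\C^\times$, and the defining formulas show that the actions are rational.

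The component of lowest degree in $D$ is $\partial_t$, so $c=1$ on $\A(R)\cap U$. For large $j$, the map $a\mapsto(a_0,\dots,a_{n_0})$ embeds $R^0$ in $(\g/\g^{(j)})^{n_0+1}$. This embedding is equivariant for $\A(R)\cap U$, which acts unipotently on the target.
\end{proof}

\begin{proposition}\label{p:split}
We have $\A(R)=(\A(R)\cap U)\rtimes H_D$, where
\[
H_D=\{h\in H\mid hDh^{-1}=c(h)D\}.
\]
\end{proposition}
\begin{proof}
Let $\psi=uh\in\A(R)$ with $u\in U$ and $h\in H$. Comparing components of lowest degree gives $\psi D\psi^{-1}=c(h)D$. It suffices to prove that $h\in H_D$. Write $D=\partial_t+X$. We must show that $hXh^{-1}=c(h)X$, and we may assume $X\ne0$, so that $\g=S(1,N)$.

Denote classes in $\Der\g/\g$ by square brackets. Since $\partial_t\in\g$, we have $\psi[X]=c(h)[X]$. Also, conjugation by $u$ changes a homogeneous derivation only by terms of higher degree.

If $N=2$, then $\Der\g/\g$ is concentrated in degree $0$, so $u$ acts trivially on it. The complement $\mathfrak{sl}_2$ is $H$-invariant and contains $X$. Hence $hXh^{-1}=c(h)X$.

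Let $N\ge3$. Then $\Der\g/\g$ has the basis $[E]$, $[Y]$, of degrees $0$ and $N-1$. So $u[Y]=[Y]$ and $u[E]\in[E]+\C[Y]$. Moreover, $h$ fixes $E$ and rescales $Y$. If $X=\alpha E$, then comparing coefficients of $[E]$ gives $c(h)=1$, as required. If $X=Y$, then $h[Y]=c(h)[Y]$, and so $hYh^{-1}=c(h)Y$.
\end{proof}

We compute $H_D$ in the following sections. In each case we will find a reductive subgroup $M$ with $\A(R)=U'\rtimes M$ and $U'$ unipotent. The next lemma then applies.

\begin{lemma}\label{l:levi}
Let $\A(R)=U'\rtimes M$ with $U'$ unipotent, and put $M^1=M\cap\ker c$. The isomorphism classes of $G$-gradings on $R$ correspond to the $M^1$-conjugacy classes of homomorphisms $\widehat G\to M$. The equivalence classes of fine gradings correspond to the $M^1$-conjugacy classes of maximal quasitori in $M$.
\end{lemma}
\begin{proof}
Let $\pi\colon\A(R)\to M$ be the projection. It is injective on every quasitorus, and $U'\subseteq\ker c$. Given $\eta\colon\widehat G\to\A(R)$, the groups $\eta(\widehat G)$ and $\pi\eta(\widehat G)$ are Levi factors of $U'\rtimes\pi\eta(\widehat G)$. By Mostow's theorem \cite{M}, some $u\in U'$ conjugates the first onto the second. Then $u\eta u^{-1}=\pi(u\eta u^{-1})=\pi\eta$.

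If two homomorphisms into $M$ are conjugate by $\varphi\in\Aut(R)$, they are also conjugate by $\pi(\varphi)\in M^1$. This proves the first assertion. The second follows in the same way, since a quasitorus that is maximal in $M$ is maximal in $\A(R)$ by the injectivity of $\pi$ on quasitori.
\end{proof}

For a multiset $\gamma$ of elements of $G$, we write $\prod\gamma$ for the product of its members.

\section{Gradings on $W_N$, $S_{N,a}$ and $\widetilde S_N$}\label{sec:W}
In this section $N\ne1$ for $W_N$, and $N\ge3$ for $S_{N,a}$. The algebra $W_N$ is free over $\C[\partial]$ on the vector fields $\xi_I\partial_t$ and $\xi_I\,\partial/\partial\xi_i$, where $\xi_I$ runs through the Grassmann monomials.

\begin{definition}
Let $\delta\in G$ and let $\gamma=\{g_1,\dots,g_N\}$ be a multiset in $G$. Put $g_I=\prod_{i\in I}g_i$. The grading $\Gamma_W(\delta,\gamma)$ on $W_N$ is defined by
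\[
\deg\partial^k(\xi_I\partial_t)=\delta^{k+1}g_I,\qquad
\deg\partial^k(\xi_I\,\partial/\partial\xi_i)=\delta^kg_Ig_i^{-1}.
\]
It corresponds to the homomorphism $\chi\mapsto(\chi(\delta),\operatorname{diag}(\chi(g_1),\dots,\chi(g_N)))$.
\end{definition}

\begin{proposition}\label{p:W}
In Lemma \ref{l:levi} one can take $M=\C^\times\times\GL_N$ for $W_N$ and $S_{N,0}$, $M=\{1\}\times\GL_N$ for $S_{N,a}$ with $a\ne0$, and $M=\C^\times\times\SL_N$ for $\widetilde S_N$.
\end{proposition}
\begin{proof}
The change of variables $(c,f)$ fixes $E$ and multiplies $Y$ by $c\det f$. So $H_D$ is the stated group, except possibly for $\widetilde S_2$, and Proposition \ref{p:split} applies.

For $\widetilde S_2$, we have $H_D=\{h\in\CSO_4\mid hYh^{-1}=c(h)Y\}$. In the outer $\mathfrak{sl}_2$, the element $E$ is semisimple and $Y$ is a root vector for it. So the stabilizer of $\C Y$ in $\CSO_4$ is the semidirect product of $\exp(\C Y)$ and the centralizer of $E$. This centralizer is the group $\C^\times\times\GL_2$ of linear changes of variables. Hence $H_D=\exp(\C Y)\rtimes(\C^\times\times\SL_2)$, and we include $\exp(\C Y)$ in $U'$.
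\end{proof}

In each case $M$ commutes with the substitution that makes the volume form standard. Its action on $R$ is therefore the restriction of its action on $W_N$.

\begin{theorem}\label{thm:W}
Every $G$-grading on $R$ is isomorphic to the restriction of $\Gamma_W(\delta,\gamma)$ for a unique pair $(\delta,\gamma)$. The pairs that occur are:
\begin{itemize}
\item all pairs, for $W_N$ $(N\ne1)$ and $S_{N,0}$ $(N\ge3)$;
\item those with $\delta=e$, for $S_{N,a}$ $(N\ge3$, $a\ne0)$;
\item those with $\prod\gamma=e$, for $\widetilde S_N$.
\end{itemize}
\end{theorem}
\begin{proof}
A homomorphism $\widehat G\to\C^\times\times\GL(\Xi)$ amounts to an element $\delta\in G$ and a grading on the space $\Xi$. Up to $\GL(\Xi)$, the latter is determined by the multiset $\gamma$ of degrees of a homogeneous basis. The same holds up to $\SL(\Xi)$, since a conjugating element can be rescaled. The stated conditions say that the image lies in $M$. Now apply Lemma \ref{l:levi}.
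\end{proof}

\begin{corollary}\label{c:W}
Each of these algebras has one fine grading up to equivalence, and its Weyl group is the symmetric group $\mathfrak S_N$. The universal group is $\Z^{N+1}$ in the first case of Theorem \ref{thm:W} and $\Z^N$ in the other two.
\end{corollary}
\begin{proof}
Every quasitorus of $M$ is conjugate into the diagonal torus. By Theorem \ref{thm:W}, the Weyl group consists of the automorphisms of the universal group that fix $\delta$ and permute the $g_i$.
\end{proof}

\section{Gradings on $K_N$, $K_4'$, $CK_6$ and $S_{2,0}$}\label{sec:K}
Here $D=\partial_t$, so we can take $M=H$. This is $\CO(V)$ for $K_N$ and $K_4'$. It is $\CSO(V)$ for $S_{2,0}$ and $CK_6$, where $\dim V=2r$ with $r=2$ and $r=3$, respectively.

\begin{definition}
A multiset $\gamma$ in $G$ is \emph{$\delta$-symmetric} if $g$ and $\delta g^{-1}$ have the same multiplicity in $\gamma$ for every $g\in G$. A grading on $V$ has \emph{type} $(\delta,\gamma)$ if $\gamma$ is the multiset of degrees of a homogeneous basis, and $B(V_g,V_h)=0$ unless $gh=\delta$.
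\end{definition}

Such a grading on $V$ is the same as a homomorphism $\widehat G\to\CO(V)$ with multiplier $\chi\mapsto\chi(\delta)$. If its image lies in $M$, it induces a grading on $R$. On $K_N=\C[\partial]\otimes\Lambda(V)$, the induced grading is given by
\[
\deg\partial^k(v_1\cdots v_m)=\delta^{\,k+1-m}\deg v_1\cdots\deg v_m
\]
for homogeneous $v_1,\dots,v_m\in V$.

\begin{theorem}\label{thm:K}
Every $G$-grading on one of these algebras is isomorphic to a grading induced from $V$, and the type $(\delta,\gamma)$ is an isomorphism invariant.
\begin{itemize}
\item For $K_N$ and $K_4'$, the isomorphism classes correspond bijectively to the pairs $(\delta,\gamma)$ such that $\gamma$ is $\delta$-symmetric and has size $\dim V$.
\item For $S_{2,0}$ and $CK_6$, the types that occur are the pairs $(\delta,\gamma)$ such that $\gamma$ is $\delta$-symmetric, has size $2r$ and satisfies $\prod\gamma=\delta^r$. Such a type gives one isomorphism class if $g^2=\delta$ for some $g\in\gamma$, and two classes otherwise.
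\end{itemize}
\end{theorem}
\begin{proof}
Consider a grading of type $(\delta,\gamma)$ on $V$. The form $B$ puts $V_g$ and $V_{\delta g^{-1}}$ in duality. So $V$ is an orthogonal sum of nondegenerate spaces $V_g$ with $g^2=\delta$ and hyperbolic spaces $V_g\oplus V_{\delta g^{-1}}$ with $g^2\ne\delta$. Therefore a grading of type $(\delta,\gamma)$ exists if and only if $\gamma$ is $\delta$-symmetric, and it is unique up to $\mathrm O(V)$. For $M=\CO(V)$ we have $M^1=\mathrm O(V)$, so Lemma \ref{l:levi} gives the first case.

The determinant of $\chi\in\widehat G$ on $V$ is $\chi(\prod\gamma)$. Hence the image lies in $\CSO(V)$ if and only if $\prod\gamma=\delta^r$. Now $M^1=\mathrm{SO}(V)$. An $\mathrm O(V)$-orbit splits into two $\mathrm{SO}(V)$-orbits exactly when its stabilizer lies in $\mathrm{SO}(V)$. The stabilizer of our grading is the product of the groups $\mathrm O(V_g)$ with $g^2=\delta$ and of one group $\GL(V_g)$ for each hyperbolic summand. It lies in $\mathrm{SO}(V)$ exactly when all the spaces $V_g$ with $g^2=\delta$ vanish.
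\end{proof}

For $q+2s=\dim V$, let $\Gamma_{q,s}$ denote a grading with
\[
\gamma=\{g_1,\dots,g_q,\ h_1,\delta h_1^{-1},\dots,h_s,\delta h_s^{-1}\}
\]
by the abelian group with generators $\delta$, $g_i$, $h_j$ and relations $g_i^2=\delta$. For $S_{2,0}$ and $CK_6$ we add the relation $\prod\gamma=\delta^r$.

\begin{corollary}\label{c:K}
Up to equivalence, the fine gradings on $K_N$ and $K_4'$ are all the $\Gamma_{q,s}$. The fine gradings on $S_{2,0}$ and $CK_6$ are the $\Gamma_{q,s}$ with $q\ne2$. Their universal groups and Weyl groups are as in Table \ref{tab:fine}.
\end{corollary}
\begin{proof}
Every $\delta$-symmetric multiset has the displayed form. So every quasitorus of $M$ is conjugate into the quasitorus $Q_{q,s}$ of some $\Gamma_{q,s}$. For $q=0$ this is a maximal torus. If $M=\CSO(V)$ and $q=2$, the extra relation reads $g_1g_2=\delta$. Then $g_1=g_2=\delta g_1^{-1}$, and $Q_{2,s}$ lies in a maximal torus.

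In all other cases the members of $\gamma$ are distinct. A quasitorus containing $Q_{q,s}$ is then diagonal in a homogeneous basis. But $Q_{q,s}$ consists of all diagonal elements of $M$, so it is maximal. The universal groups are read off from the relations, and they are pairwise nonisomorphic for a given $R$.

The automorphisms of the universal group that fix $\delta$ and preserve $\gamma$ form the group $\mathfrak S_q\times(\Z_2\wr\mathfrak S_s)$. By Theorem \ref{thm:K}, this is the Weyl group unless $M=\CSO(V)$ and $q=0$. In that case we get the Weyl group of the maximal torus of $\mathrm{SO}_{2r}$.
\end{proof}

\section{Gradings on $S_{2,a}$ with $a\ne0$}\label{sec:S2}
The space $V$ is spanned by $\partial/\partial\xi_1$, $\partial/\partial\xi_2$, $\xi_1\partial_t$ and $\xi_2\partial_t$. On it, $E$ is an operator with $E^2=1$ and $B(Eu,v)=-B(u,Ev)$. Its two eigenspaces are complementary isotropic planes.

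\begin{proposition}\label{p:S2}
In Lemma \ref{l:levi} one can take $M=\{h\in\CO(V)\mid hEh^{-1}=c(h)E\}$. We have $c(M)=\{\pm1\}$ and $M^1=\GL(\Xi)$.
\end{proposition}
\begin{proof}
The relation $hEh^{-1}=c(h)E$ forces $c(h)=\pm1$. The element $h$ preserves the two eigenspaces of $E$ if $c(h)=1$, and interchanges them if $c(h)=-1$. Both cases occur. In a four-dimensional quadratic space, complementary isotropic planes belong to the same family. So $h\in\CSO(V)$ in either case, and $M=H_D$. An isometry preserving both planes is determined by its action on one of them, which is arbitrary.
\end{proof}

Thus $\delta^2=e$ for every grading on $S_{2,a}$.

\begin{theorem}\label{thm:S2}
Let $a\ne0$. The isomorphism classes of $G$-gradings on $S_{2,a}$ are as follows.
\begin{itemize}
\item Those with $\delta=e$ are represented, without repetition, by the restrictions of $\Gamma_W(e,\{g_1,g_2\})$, where $\{g_1,g_2\}$ is any multiset in $G$.
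\item For each $\delta$ of order $2$, they correspond bijectively to the multisets of degrees on $V$ that have at least one of the forms
\[
\{g,\ \delta g,\ g^{-1},\ \delta g^{-1}\}\quad(g\in G),\qquad
\{g,\ g^{-1},\ h,\ h^{-1}\}\quad(g^2=h^2=\delta).
\]
\end{itemize}
\end{theorem}
\begin{proof}
If $\delta=e$, the image of $\widehat G$ lies in $M^1=\GL(\Xi)$, and we argue as in Theorem \ref{thm:W}.

Let $\delta$ have order $2$. A homomorphism $\widehat G\to M$ is a grading of some type $(\delta,\gamma)$ on $V$ such that $EV_g=V_{\delta g}$ for all $g$. All triples $(V,B,E)$ as above are isomorphic. So, by Lemma \ref{l:levi}, it suffices to classify the graded triples up to graded isometries that commute with $E$.

Such a triple is an orthogonal sum of $E$-invariant pieces, each supported on a set $\{g,\delta g,g^{-1},\delta g^{-1}\}$. There are three kinds of nonzero pieces.

(i) Suppose $g^2\notin\{e,\delta\}$. The four degrees are distinct and have equal multiplicities, so each multiplicity is $1$. Choose $u\in V_g$ and $u'\in V_{\delta g^{-1}}$ with $B(u,u')=1$. Then $u$, $Eu$, $u'$, $Eu'$ is a homogeneous basis and $B(Eu,Eu')=-1$. All other pairs of basis vectors are orthogonal by their degrees. So the piece is unique.

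(ii) Suppose $g^2=e$. The piece is $V_g\oplus EV_g$, and both summands are isotropic. It is determined by the form $(u,v)\mapsto B(u,Ev)$ on $V_g$, which is alternating and nondegenerate. Hence $\dim V_g=2$, and again the piece is unique.

(iii) Suppose $g^2=\delta$. The piece is the orthogonal sum $V_g\oplus EV_g$, where $EV_g=V_{g^{-1}}$ and $B(Eu,Ev)=-B(u,v)$. It is determined by the nondegenerate symmetric form on $V_g$, hence by $\dim V_g\in\{1,2\}$.

The same formulas show that each of these pieces exists. So the graded triple is determined by $\gamma$, and since $\dim V=4$, the possible multisets are the stated ones.
\end{proof}

\begin{corollary}\label{c:S2}
For $a\ne0$, the algebra $S_{2,a}$ has three fine gradings up to equivalence. Their universal groups are $\Z^2$, $\Z\times\Z_2$ and $\Z_4\times\Z_2$. Their Weyl groups are $\Z_2$, $\Z_2^2$ and the dihedral group of order $8$, respectively.
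\end{corollary}
\begin{proof}
By Theorem \ref{thm:S2}, every grading is a coarsening, up to isomorphism, of a grading by one of the abelian groups
\[
\langle g_1,g_2\rangle,\qquad\langle g,\delta\mid\delta^2=e\rangle,\qquad\langle g,h\mid g^2=h^2,\ g^4=e\rangle,
\]
with the multisets given there. In each case $V$ has four distinct degrees, and the corresponding quasitorus consists of all elements of $M$ that are diagonal in a homogeneous basis. So these quasitori are maximal.

The Weyl groups are the stabilizers of the parameters. In the first case we can interchange $g_1$ and $g_2$. In the second, $g$ can be sent to any of $g^{\pm1}$ and $\delta g^{\pm1}$. In the third, the multiset consists of all elements of order $4$, so every automorphism of $\Z_4\times\Z_2$ occurs.
\end{proof}

\begin{table}[ht]
\begin{tabular}{|l|c|c|l|}
\hline
Algebra & $\delta$ & Size of $\gamma$ & Condition on $\gamma$\\ \hline
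$W_N$ $(N\ne1)$, $S_{N,0}$ $(N\ge3)$ & any & $N$ & none\\
$S_{N,a}$ $(N\ge2,\ a\ne0)$ & $e$ & $N$ & none\\
$S_{2,a}$ $(a\ne0)$ & order $2$ & $4$ & as in Theorem \ref{thm:S2}\\
$\widetilde S_N$ & any & $N$ & $\prod\gamma=e$\\
$K_N$; $K_4'$ & any & $N$; $4$ & $\delta$-symmetric\\
$S_{2,0}$ & any & $4$ & $\delta$-symmetric, $\prod\gamma=\delta^2$\\
$CK_6$ & any & $6$ & $\delta$-symmetric, $\prod\gamma=\delta^3$\\ \hline
\end{tabular}
\vspace{5pt}
\caption{Isomorphism classes of $G$-gradings. In the last two rows, $(\delta,\gamma)$ gives two classes if no $g\in\gamma$ has $g^2=\delta$. In all other cases it gives one.}\label{tab:all}
\end{table}

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
Algebra & Universal group & Weyl group\\ \hline
$W_N$ $(N\ne1)$, $S_{N,0}$ $(N\ge3)$ & $\Z^{N+1}$ & $\mathfrak S_N$\\
$S_{N,a}$ $(N\ge3,\ a\ne0)$, $\widetilde S_N$ & $\Z^N$ & $\mathfrak S_N$\\ \hline
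$K_N$, $K_4'$ $(q+2s=\dim V)$ & $\Z^{s+1}\times\Z_2^{\max(q-1,0)}$ & $\mathfrak S_q\times(\Z_2\wr\mathfrak S_s)$\\ \hline
$CK_6$ & $\Z^4$ & $\mathfrak S_4$\\
 & $\Z^2\times\Z_2^2$ & $\mathfrak S_4\times\Z_2$\\
 & $\Z\times\Z_2^4$ & $\mathfrak S_6$\\ \hline
$S_{2,0}$ & $\Z^3$ & $\Z_2^2$\\
 & $\Z\times\Z_2^2$ & $\mathfrak S_4$\\ \hline
$S_{2,a}$ $(a\ne0)$ & $\Z^2$ & $\Z_2$\\
 & $\Z\times\Z_2$ & $\Z_2^2$\\
 & $\Z_4\times\Z_2$ & dihedral of order $8$\\ \hline
\end{tabular}
\vspace{5pt}
\caption{Fine gradings up to equivalence}\label{tab:fine}
\end{table}

\section{Gradings on current algebras}\label{sec:cur}
Let $\fs$ be a finite-dimensional simple Lie superalgebra. Then $\Cur\fs=\C[\partial]\otimes\fs$, with $x_{(0)}y=[x,y]$ and $x_{(n)}y=0$ for $x,y\in\fs$ and $n>0$.

\begin{definition}
Given $\delta\in G$ and a $G$-grading $\Gamma$ on $\fs$, the grading $\Cur(\delta,\Gamma)$ on $\Cur\fs$ is defined by $\deg\partial^kx=\delta^k\deg x$ for homogeneous $x\in\fs$.
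\end{definition}

\begin{theorem}\label{thm:cur}
Every $G$-grading on $\Cur\fs$ has the form $\Cur(\delta,\Gamma)$. Moreover, $\Cur(\delta,\Gamma)\cong\Cur(\delta',\Gamma')$ if and only if $\delta=\delta'$ and $\Gamma\cong\Gamma'$.
\end{theorem}
\begin{proof}
It suffices to show that $\A(\Cur\fs)=\C^\times\times\Aut(\fs)$, where $(c,f)$ acts by $\partial^kx\mapsto c^k\partial^kf(x)$.

We have $\An(\Cur\fs)=\fs[[t]]$. Let $\psi$ be a continuous automorphism of $\fs[[t]]$ that normalizes $\C D$. The lower central series of the ideal $t\,\fs[[t]]$ tends to zero. So the image of $\psi(t\,\fs[[t]])$ in $\fs=\fs[[t]]/t\,\fs[[t]]$ is a nilpotent ideal, and hence is zero. The same holds for $\psi^{-1}$. Thus $\psi$ preserves $t\,\fs[[t]]$ and induces an automorphism of $\fs$.

After multiplying $\psi$ by an element of $\C^\times\times\Aut(\fs)$, we may assume that it commutes with $D$ and induces the identity on $\fs$. Then, for all $x\in\fs[[t]]$ and $k\ge0$,
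\[
(D^k\psi x)(0)=(\psi D^kx)(0)=(D^kx)(0).
\]
So $\psi=1$, and Lemma \ref{l:reconstruct} completes the proof.
\end{proof}

In particular, each classification of gradings on $\fs$ gives one for $\Cur\fs$. This applies to the simple Lie algebras treated in \cite{EK}, to the classical series of superalgebras \cite{H}, and to $G(3)$, $F(4)$, $D(2,1;\alpha)$ and $A(1,1)$ \cite{AKY}.

\end{document}
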